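\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Sharp curvature bounds for the second Betti number of nearly $G_2$, nearly K\"ahler and five-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal upper curvature bounds which force $b_2=0$ on compact nearly $G_2$ manifolds and on compact nearly K\"ahler $6$-manifolds, and we classify the extremal metrics. They are the squashed Aloff--Wallach space $N_{1,1}$ in the first case, and $\mathbb{CP}^3$ and the flag manifold in the second. In dimension five no special structure is needed: a compact simply connected Riemannian $5$-manifold with $\Ric\geq 4$ and $\sec\leq 3$ is a rational homology sphere or is isometric to the link $T^{1,1}$ of the conifold. The usual Weitzenb\"ock curvature term can be negative under each of these hypotheses. The proofs use integral formulas of degree four in the harmonic form.
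\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Nearly $G_2$ manifolds and nearly K\"ahler $6$-manifolds are the links of cones with exceptional holonomy. Their Betti numbers also produce unstable directions for their Einstein metrics, see for instance~\cite{SWW}. Iliashenko~\cite{I} used Weitzenb\"ock formulas to show that $b_2$ or $b_3$ vanishes when the sectional curvature lies in certain ranges. This raises the question of how much curvature a non-zero cohomology class really requires, and which manifolds are extremal. The model for an answer is Berger's theorem on quarter-pinched manifolds of even dimension~\cite{B1}, where the extremal space with $b_2>0$ is $\mathbb{CP}^n$.

We answer this question for $b_2$ and upper curvature bounds. Better pointwise estimates for the Weitzenb\"ock operator cannot do this, because that operator becomes indefinite before the optimal bounds are reached (Section~\ref{linear}). Instead we use integral formulas which are nonlinear in the harmonic form. They change the weights with which the components of the curvature appear. They also contain gradient terms of both signs, which we control using the equations $d\eta=0$ and $d^*\eta=0$.

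The same method gives a sharp homology sphere theorem for arbitrary Riemannian $5$-manifolds. The extremal metric again turns out to be the link of a special holonomy cone, although no structure is assumed. Its harmonic form is not parallel.

Let us mention some related work. Moroianu, Semmelmann and Weingart~\cite{MSW} extended Gray's rigidity theorem to nearly K\"ahler manifolds, under a lower curvature bound. For recent vanishing theorems on general Riemannian manifolds under one-sided curvature bounds, see Ge~\cite{Ge} and Li--Matinpour--Petersen~\cite{LMP1,LMP2}. The idea of trading curvature for first derivatives of an auxiliary structure is old. It underlies Yano's formula for vector fields~\cite{Y}, Walczak's formula for orthogonal splittings~\cite{W} and the formulas of Bor and Hern\'andez Lamoneda for $G$-structures~\cite{BH}. Here the auxiliary structure is built from the harmonic form itself.

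\subsection{Organization of the paper and main results}
We normalize nearly $G_2$ manifolds by $\Ric=6g$, that is $\tau_0=4$. Nearly K\"ahler $6$-manifolds are always strict and have $\Ric=5g$. Sections~\ref{est} and~\ref{gen} contain a curvature estimate and the general integral formulas. Sections~\ref{g2}, \ref{nk} and~\ref{five} prove the three main results.

\medskip\noindent
\textbf{Theorem~\ref{mainG2}.} Let $M$ be a compact nearly $G_2$ manifold with $\sec\leq\frac{37}{9}$. Then either $b_2=0$, or the universal cover of $M$ is the normal homogeneous space $N_{1,1}=\frac{\SU(3)\times\SU(2)}{\operatorname{U}(1)\times\SU(2)}$.

\medskip\noindent
\textbf{Theorem~\ref{mainNK}.} Let $M$ be a compact nearly K\"ahler $6$-manifold with holomorphic sectional curvature $H\leq4$. Then either $b_2=0$, or the universal cover of $M$ is the homogeneous $\mathbb{CP}^3$ or the homogeneous flag manifold $\SU(3)/T^2$.

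\medskip\noindent
\textbf{Theorem~\ref{main5}.} Let $M$ be a compact Riemannian $5$-manifold. Suppose that $\sec\leq\Delta$ and $\Ric\geq\frac43\Delta$ for some positive function $\Delta$. Then the universal cover of $M$ is a rational homology sphere or is homothetic to the Sasaki--Einstein manifold $T^{1,1}\cong S^2\times S^3$.

\medskip
All the exceptional spaces satisfy the hypotheses and have $b_2>0$, as we check in Section~\ref{ex}. So none of the three constants can be improved.

We obtain two further homology sphere theorems. A compact simply connected nearly $G_2$ manifold with $\frac1{49}<\sec\leq\frac{37}9$ is a rational homology sphere or $N_{1,1}$ (Corollary~\ref{corG2}). A compact simply connected $5$-manifold which is pointwise strictly $\frac17$-pinched is a rational homology sphere (Corollary~\ref{pinch}); Berger~\cite{B2} proved this with the constant $\frac4{23}$.

The table compares our sufficient conditions with those of~\cite{I}, where $\delta\leq\sec\leq\Delta$.
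\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l||l|l|l|}
\hline
Geometry & Conclusion & In~\cite{I} & Here & Sharp on\\
\hline\hline
nearly $G_2$ & $b_2=0$ & $\Delta\leq\frac{18}5+\frac25\delta$ & $\Delta<\frac{37}9$ & $N_{1,1}$\\
 & $b_3=0$ & $\delta\geq\frac17$ or $\Delta\leq\frac{11}5$ & $\delta>\frac1{49}$ or $\Delta<\frac{83}{35}$ & not claimed\\
\hline
nearly K\"ahler & $b_2=0$ & $\Delta\leq3+\frac25\delta$ or $\Delta\leq3+2\delta$ & $H<4$ & $\mathbb{CP}^3$, $\SU(3)/T^2$\\
 & $b_3=0$ & $\delta\geq\frac14$ or $\Delta\leq\frac{17}8$ & $\Delta<\frac94$ & $S^3\times S^3$\\
\hline
\end{tabular}
\end{center}

\subsection{Notation}
All manifolds are compact and connected, and integrals are taken over $M$. In an orthonormal frame we identify $2$-forms with skew-symmetric matrices. The forms $e_{ij}=e_i\wedge e_j$, $i<j$, are orthonormal, and similarly for $3$-forms. Symmetric tensors and general matrices carry the sum of squares norm.

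The curvature operator $\cR$ on $\Lambda^2$ is the identity on the unit sphere, and $\cW$ is its Weyl part.\footnote{The operators $\hat R$ and $\hat W$ of~\cite{I} are $-2\cR$ and $-2\cW$.} For a symmetric tensor $h$ with eigenvalues $h_i$ and orthonormal eigenvectors $e_i$ we put
$$K(h)=\sum_{i<j}\sec(e_i,e_j)(h_i-h_j)^2.$$

Every manifold below has positive Ricci curvature. Hence its universal cover is compact, and harmonic forms lift to it. In the proofs we therefore assume that $M$ is simply connected.

\section{Curvature estimates}\label{est}
We need the following variant of Berger's estimate for off-diagonal curvature components.

\begin{lemma}\label{offdiag}
Let $\mathcal A$ be an algebraic curvature operator with non-negative sectional curvature, and let $e_1,\dots,e_4$ be orthonormal. Let $p,p'$ be the sectional curvatures of $e_{12},e_{34}$, let $m$ be the mean of those of $e_{13},e_{14},e_{23},e_{24}$, and let $\rho=\langle\mathcal Ae_{12},e_{34}\rangle$. Then
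$$p+r^2p'+r(2m\pm3\rho)\geq0\quad\text{for all }r\geq0.$$
In particular, $3|\rho|\leq2m+2\sqrt{pp'}$.
\end{lemma}
\begin{proof}
Average $\mathcal A$ over the rotations of the planes $e_{12}$ and $e_{34}$. This does not change $p,p',m,\rho$. Afterwards each of the four mixed planes has curvature $m$, and $\mathcal A$ does not couple them to $e_{12}$ or $e_{34}$. Rotating $e_{34}$ by a right angle gives $\langle\mathcal Ae_{13},e_{42}\rangle=\langle\mathcal Ae_{14},e_{23}\rangle$. By the Bianchi identity both are $-\rho/2$. Now evaluate $\mathcal A$ on $(e_1+\sqrt r\,e_3)\wedge(e_2\pm\sqrt r\,e_4)$.
\end{proof}

We also recall from~\cite[Section 2.2]{I} that if $\Ric=(n-1)g$ and $\delta\leq\sec\leq\Delta$, then for traceless $h$,
\begin{equation}\label{Kbound}
K(h)\geq n\delta\,|h|^2\qquad\text{and}\qquad K(h)\geq\big(2(n-1)-(n-2)\Delta\big)|h|^2.
\end{equation}

\section{General Weitzenb\"ock formulas}\label{gen}

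\subsection{$2$-forms}
For $E=\sum e_i\otimes E_i\in T\otimes\Lambda^2$, define a vector $c(E)$ and a $3$-form $\Alt E$ by
$$c(E)_i=\sum_j(E_j)_{ij},\qquad \Alt E=\sum_ie_i\wedge E_i.$$
For $E,F\in T\otimes\Lambda^2$ put $\beta(E,F)=\sum_{i,j}[E_i,F_j]_{ij}$. Then
\begin{equation}\label{beta}
\beta(E,F)=\langle E,F\rangle-\langle\Alt E,\Alt F\rangle-\langle c(E),c(F)\rangle.
\end{equation}
Indeed, the two terms of the commutator give $-\langle c(E),c(F)\rangle$ and $-\sum(E_i)_{jk}(F_j)_{ki}$, while $\langle\Alt E,\Alt F\rangle=\langle E,F\rangle+\sum(E_i)_{jk}(F_j)_{ki}$.

Let $\nabla^c$ be a metric connection with totally skew torsion $T$ and curvature operator $\cR^c$. Let $\mathfrak g\subseteq\Lambda^2$ be a parallel bundle of Lie subalgebras which is orthogonal to all the $2$-forms $\iota_XT$. Since $T$ is skew, $\nabla^c$ computes the Riemannian divergence of vector fields.

\begin{prop}\label{quartic}
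Let $\eta$ be a section of $\mathfrak g$, and suppose that $S=\nabla^c\eta$ satisfies $\Alt S=0$ and $c(S)=0$. Let $D=[\eta,\cdot\,]$ and $\Xi_i=DS_i$. Then for every constant $\kappa$,
$$\int\Big(\kappa|\eta|^2|S|^2-|\Xi|^2-3|\Alt\Xi|^2+(2\kappa-3)|c(\Xi)|^2-\tr\big((\kappa|\eta|^2D^2+D^4)\cR^c\big)\Big)=0.$$
\end{prop}
\begin{proof}
We compute the divergence of $c(D^kS)$ for $k=1,3$. When the derivative falls on $S$, we get
$$\sum_{i,j}\big(D^k(\nabla^c)^2_{ij}\eta\big)_{ij}=\frac12\sum_{i,j}\Big(D^k\big([\cR^ce_{ij},\eta]-S_{T(e_i,e_j)}\big)\Big)_{ij}=-\tr(D^{k+1}\cR^c).$$
The torsion term vanishes because each $D^kS_l$ lies in $\mathfrak g$.

The other terms come from $\nabla^c_iD=[S_i,\cdot\,]$. For $k=1$ they give $\beta(S,S)=|S|^2$. Since $D$ is a derivation, for $k=3$ they give
$$\sum_{i,j}\big([S_i,D^2S_j]+D[S_i,DS_j]+D^2[S_i,S_j]\big)_{ij}=4\beta(S,D^2S)+3\beta(\Xi,\Xi).$$
By~\eqref{beta} and the hypotheses on $S$, we have $\beta(S,D^2S)=-|\Xi|^2$. Hence
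\begin{align*}
\dv c(DS)&=|S|^2-\tr(D^2\cR^c),\\
\dv c(D^3S)&=-|\Xi|^2-3|\Alt\Xi|^2-3|c(\Xi)|^2-\tr(D^4\cR^c).
\end{align*}
Using first $c(S)=0$ and then $\Alt S=0$, we find $c(\Xi)_k=-\sum\eta_{ip}(S_i)_{pk}=\langle\eta,S_k\rangle$. Thus $\nabla|\eta|^2=2c(\Xi)$. The result follows by integrating the divergence of $\kappa|\eta|^2c(DS)+c(D^3S)$.
\end{proof}

\subsection{Symmetric tensors}
The following standard identities, compare~\cite{HMS}, will be applied to harmonic $3$-forms.

\begin{lemma}\label{sym}
Let $h$ be a divergence-free symmetric tensor with $\int\big(|\nabla h|^2+2K(h)\big)=4\int|h|^2$. Let $\Sigma$ be the totally symmetric part of $\nabla h$. Then
$$\int|\Sigma|^2=\frac43\int\big(|h|^2-K(h)\big),\qquad\int|\nabla h-\Sigma|^2=\frac23\int\big(4|h|^2-K(h)\big).$$
\end{lemma}
\begin{proof}
Integration by parts and the Ricci identity give $\int\sum\nabla_ih_{jk}\nabla_jh_{ik}=-\int K(h)$. The integrand on the left is $|\Sigma|^2-\frac12|\nabla h-\Sigma|^2$. Combine this with $|\nabla h|^2=|\Sigma|^2+|\nabla h-\Sigma|^2$.
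\end{proof}

\section{Nearly $G_2$ manifolds}\label{g2}

\subsection{Preliminaries}
Let $\varphi$ be the $G_2$ form, with $d\varphi=4\star\varphi$. We use the following facts from~\cite{AS,CI} and~\cite[Section 4]{I}. The Weyl operator takes values in $\mathfrak g_2=\Lambda^2_{14}$. The canonical connection $\nabla^c$ preserves $\varphi$, its torsion is a constant multiple of $\varphi$, and
$$\cR^c=\cW+\tfrac43\pi_{14}.$$
Every unit decomposable $2$-form $\sigma$ has $|\pi_{14}\sigma|^2=\frac23$, so $\langle\cR^c\sigma,\sigma\rangle=\sec(\sigma)-\frac19$.

Harmonic $2$-forms are sections of $\mathfrak g_2$. For a section $\eta$ of $\mathfrak g_2$, the forms $\Alt\nabla^c\eta$ and $c(\nabla^c\eta)$ differ from $d\eta$ and $d^*\eta$ by $G_2$-equivariant linear maps applied to $\eta$. These maps vanish, because $\mathfrak g_2$ occurs in neither $\Lambda^3$ nor $\Lambda^1$. So Proposition~\ref{quartic} applies to every harmonic $2$-form.

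Let $\eta\in\mathfrak g_2$ with $|\eta|^2=2$. There is an orthogonal splitting $\mathbb Re_0\oplus E_1\oplus E_2\oplus E_3$, where the planes $E_i$ have area forms $\omega_i$, such that
$$\iota_{e_0}\varphi=\omega_1+\omega_2+\omega_3,\qquad\eta=\sum a_i\omega_i,\qquad\sum a_i=0.$$
In this section $\{i,j,k\}=\{1,2,3\}$. Putting $x_i=a_i^2$, we have
\begin{equation}\label{alg}
\begin{gathered}
\sum x_i=\sum x_i^2=2,\qquad\sum_i x_jx_k=1,\qquad x_jx_k=(1-x_i)^2,\qquad a_i^2+a_ia_j+a_j^2=1,\\
(a_j-a_k)^2=4-3x_i,\qquad(a_i-a_j)(a_i-a_k)=3x_i-1.
\end{gathered}
\end{equation}
The roots of $\mathfrak g_2$ take the values $\pm(a_j-a_k)$ (long roots) and $\pm a_i$ (short roots) on $\eta$.

\subsection{Curvature identities}

\begin{prop}\label{curvG2}
Suppose that $\sec\leq\frac{37}9$. Then for every $\eta\in\mathfrak g_2$,
$$-\tr\big((\tfrac{13}2|\eta|^2D^2+D^4)\cR^c\big)\geq0.$$
The inequality is strict if $\eta$ has rank $6$.
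\end{prop}
\begin{proof}
Let $|\eta|^2=2$. Average $\cW$ over the maximal torus of $G_2$ which preserves the splitting above. This preserves the hypothesis and does not change the trace. Now $\cR^c$ acts by a scalar $\lambda_i$ on the root plane of $a_j-a_k$, and by a scalar $\sigma_i$ on the root plane of $a_i$. The quantity to be estimated is $2\Phi$, where
$$\Phi=\sum_i(4-3x_i)(9+3x_i)\lambda_i+\sum_ix_i(13-x_i)\sigma_i.$$

A plane spanned by $e_0$ and a vector of $E_i$ has $\sec-\frac19=\frac23\sigma_i$. A plane spanned by vectors of $E_j$ and $E_k$ has $\sec-\frac19=\frac12\lambda_i+\frac16\sigma_i$. Let $f_i$, $m_i$ and $p_i$ be the values of $\frac{37}9-\sec$ on these two kinds of planes and on $E_i$. They are all non-negative. The equation $\Ric=6g$ in the direction $e_0$ gives $\sum\sigma_i=4$, and along $E_i$ it determines $p_i$. We obtain
\begin{equation}\label{fmp}
f_i=4-\tfrac23\sigma_i=\tfrac13\sigma_i+\sigma_j+\sigma_k,\qquad m_i=4-\tfrac12\lambda_i-\tfrac16\sigma_i,\qquad p_i=\lambda_j+\lambda_k+\tfrac13\sigma_i.
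\end{equation}
Note that $\sum f_i=\frac{28}3>0$. We claim that
\begin{equation}\label{Phi}
\Phi=\sum_ic_ip_i+6\sum_ix_jx_kf_i,\qquad\text{where }c_i=3(3x_i-1)(x_i+2).
\end{equation}
Indeed, $\sum c_i=30$ by~\eqref{alg}. So on the right hand side the coefficient of $\lambda_i$ is $30-c_i=(4-3x_i)(9+3x_i)$. The coefficient of $\sigma_i$ is $\frac13c_i+6-4(1-x_i)^2=x_i(13-x_i)$.

Let $x_1$ be the smallest of the $x_i$. Then $a_1$ lies between $a_2$ and $a_3$, so $c_1\leq0\leq c_2,c_3$. If $c_1=0$, then all $x_i\geq\frac13$, and~\eqref{Phi} gives $\Phi>0$.

Suppose now that $c_1<0$. Then the $a_i$ are distinct, and $c_2,c_3>0$. We must absorb the term $c_1p_1$. Let $\rho=\langle\cW\omega_2,\omega_3\rangle$. Since $\cW(\omega_1+\omega_2+\omega_3)=0$ and $\langle\cW\omega_i,\omega_i\rangle=\frac{28}9-p_i$, we have
$$\rho=\tfrac12(p_2+p_3-p_1)-\tfrac{14}9.$$
Together with~\eqref{fmp} and $\sum\sigma_i=4$, this gives
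$$2m_1+3\rho=2\lambda_1+\tfrac43(\sigma_2+\sigma_3)=p_2+p_3+f_1-p_1.$$
Apply Lemma~\ref{offdiag} to $\frac{37}9\operatorname{Id}-\cR$ on $E_2\oplus E_3$. It gives $(1+r)(p_2+rp_3)+r(f_1-p_1)\geq0$ for all $r\geq0$. Taking $r=c_3/c_2$ and using $p_2,p_3\geq0$, we conclude that
\begin{equation}\label{nu}
c_2p_2+c_3p_3+\nu(f_1-p_1)\geq0\qquad\text{for }0\leq\nu\leq\frac{c_2c_3}{c_2+c_3}.
\end{equation}
Now $\sum_i1/(3x_i-1)=\sum_i1/\big((a_i-a_j)(a_i-a_k)\big)=0$. As $x_2,x_3\geq x_1$, it follows that $1/c_2+1/c_3\leq1/|c_1|$. So we may take $\nu=|c_1|$ in~\eqref{nu}. Since $6x_2x_3+c_1=3x_1(1+5x_1)$, equation~\eqref{Phi} yields
$$\Phi\geq3x_1\big((1+5x_1)f_1+2x_3f_2+2x_2f_3\big).$$
This is non-negative, and it is positive if $x_1>0$.
\end{proof}

\subsection{Weitzenb\"ock formulas}

\subsubsection{$2$-forms}

\begin{lemma}\label{gradG2}
Let $0\neq\eta\in\mathfrak g_2$ and $0\neq S\in T\otimes\Lambda^2$, with $\Alt S=0$. Then $\Xi=DS$ satisfies
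$$|\Xi|^2+3|\Alt\Xi|^2<\tfrac{13}2|\eta|^2|S|^2.$$
\end{lemma}
\begin{proof}
Let $|\eta|^2=2$. Take a unitary basis of $T\otimes\mathbb C$ in which $\eta$ is diagonal. Its eigenvalues are $\sqrt{-1}\,\mu_p$, where $\mu_p$ runs through $0,\pm a_1,\pm a_2,\pm a_3$. Let $s_{pqr}$ be the components of $S$. Up to a common factor of modulus one, the components of $\Xi$ are $(\mu_q+\mu_r)s_{pqr}$. Hence $|\Xi|^2\leq4|S|^2$.

Let $p,q,r$ be distinct, and let $\bar\mu$ be the mean of $\mu_p,\mu_q,\mu_r$. The cyclic sum of $s_{pqr}$ is zero, so
$$\Big|\sum_{\rm cyc}(\mu_q+\mu_r)s_{pqr}\Big|^2=\Big|\sum_{\rm cyc}(\mu_p-\bar\mu)s_{pqr}\Big|^2\leq\sum_{\rm cyc}(\mu_p-\bar\mu)^2\cdot\sum_{\rm cyc}|s_{pqr}|^2.$$
If no two of the three eigenvectors come from the same plane $E_i$, the first factor is at most $\sum a_i^2=2$. Otherwise it is at most $2a_i^2+\frac23a_j^2$ for some $i\neq j$. This is less than $3$, because by~\eqref{alg}
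$$3-2a_i^2-\tfrac23a_j^2=a_i^2+3a_ia_j+\tfrac73a_j^2>0.$$
Summing over all triples gives $|\Alt\Xi|^2<3|S|^2$, which proves the lemma.
\end{proof}

\begin{thm}\label{mainG2}
Let $M$ be a compact nearly $G_2$ manifold with $\sec\leq\frac{37}9$. If $b_2>0$, then the universal cover of $M$ is isometric to $N_{1,1}$.
\end{thm}
\begin{proof}
Let $\eta\neq0$ be a harmonic $2$-form, and use Proposition~\ref{quartic} with $\kappa=\frac{13}2$. By Lemma~\ref{gradG2} and Proposition~\ref{curvG2}, the gradient part and the curvature part of the integrand are non-negative. So both vanish. Hence $\nabla^c\eta=0$ wherever $\eta\neq0$, and therefore everywhere. Moreover $\eta$ does not have rank $6$, so after scaling $(a_1,a_2,a_3)=(0,1,-1)$.

The centralizer of $\eta$ in $\mathfrak g_2$ is $\mathfrak h=\mathbb R\eta\oplus\mathfrak{su}(2)$. It preserves $U=\ker\eta$ and $V=E_2\oplus E_3$. It acts faithfully on $V$, and the kernel of its action on $U$ is $\mathbb R\eta$. Since $\eta$ is parallel, $\cR^c$ takes values in $\mathfrak h$.

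We claim that this determines $\cR^c$ in terms of $\varphi$ and $\eta$. The difference $B$ of two such operators is a difference of Weyl tensors. So it is an algebraic curvature tensor with values in $\mathfrak h$. The Bianchi identity gives $B(u,u',v,v')=0$ for $u,u'\in U$ and $v,v'\in V$. Hence $B(u\wedge u')=0$ and $B(v\wedge v')\in\mathbb R\eta$. Also $B(u\wedge v)=0$ by symmetry. Thus $B$ is a multiple of $\eta\otimes\eta$. As $\eta\wedge\eta\neq0$, the Bianchi identity forces $B=0$.

It follows that $\cR^c$ is parallel. The same argument applies to $N_{1,1}$, which satisfies the hypotheses by Section~\ref{exN}. All elements of $\mathfrak g_2$ of type $(0,1,-1)$ are conjugate. So in suitable frames the canonical connections of $M$ and $N_{1,1}$ have the same parallel torsion and the same parallel curvature. Both spaces are complete and simply connected, so they are isometric by~\cite[Chapter VI, Theorem 7.8]{KN}.
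\end{proof}

\subsubsection{$3$-forms}

\begin{prop}\label{b3G2}
Let $M$ be a compact nearly $G_2$ manifold. If $\sec>\frac1{49}$ \textbf{or} $\sec<\frac{83}{35}$, then $b_3=0$.
\end{prop}
\begin{proof}
By~\cite[Section 4.3.2]{I}, a harmonic $3$-form corresponds to a traceless tensor $h$ which satisfies the hypotheses of Lemma~\ref{sym} and the equation $\sum\nabla_ih_{jk}\varphi_{ijl}=-3h_{kl}$.

Let $Y_{ijk}=\sum_p(\varphi_{ijp}h_{pk}+\varphi_{ikp}h_{pj})$. Its totally symmetric part vanishes, $|Y|^2=14|h|^2$, and $\langle\nabla h,Y\rangle=-6|h|^2$. Hence $|\nabla h-\Sigma|^2\geq\frac{18}7|h|^2$. Lemma~\ref{sym} now gives $\int K(h)\leq\frac17\int|h|^2$. By~\eqref{Kbound}, either hypothesis forces $h=0$.
\end{proof}

Theorem~\ref{mainG2}, Proposition~\ref{b3G2} and Poincar\'e duality give the following.

\begin{cor}\label{corG2}
A compact simply connected nearly $G_2$ manifold with $\frac1{49}<\sec\leq\frac{37}9$ is a rational homology sphere or is isometric to $N_{1,1}$.
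\end{cor}

\section{Nearly K\"ahler $6$-manifolds}\label{nk}

\subsection{Preliminaries}
We use the following facts, see~\cite{BM,CI} and~\cite[Section 5]{I}. Let $Z_1,Z_2,Z_3$ be a unitary frame of $T^{1,0}M$. The torsion of the canonical connection $\nabla^c$ is totally skew and has no part of type $(1,1)$. Moreover $T(Z_2,Z_3)$ is a non-zero multiple of $\bar Z_1$. The Weyl operator takes values in $\mathfrak{su}(3)=\Lambda^2_8$, and
$$\cR^c=\cW+\tfrac32\pi_8,\qquad\text{that is,}\qquad R^c_{a\bar bc\bar d}=W_{a\bar bc\bar d}+\tfrac32\delta_{ad}\delta_{cb}-\tfrac12\delta_{ab}\delta_{cd}.$$
Let $H_1$ be the holomorphic sectional curvature of the line spanned by $Z_1$. Since $W$ has the symmetries of a Ricci-flat K\"ahler curvature tensor, we get
\begin{equation}\label{hol}
R^c_{1\bar11\bar1}=H_1,\qquad R^c_{1\bar22\bar1}+R^c_{1\bar33\bar1}=4-H_1.
\end{equation}

In this section $\nabla_a$ means $\nabla^c_{Z_a}$. Harmonic $2$-forms lie in $\Lambda^2_8$, and we regard them as traceless Hermitian matrices $\eta_{b\bar c}$. Put $s_{abc}=\nabla_a\eta_{b\bar c}$. Since $\mathfrak{su}(3)$ does not occur in $\Lambda^3$, the torsion does not contribute to $d\eta$. Hence
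\begin{equation}\label{codazzi}
s_{abc}=s_{bac},\qquad\sum_bs_{abb}=0.
\end{equation}

\subsection{Curvature identities}
For a Hermitian tensor $A$ put
$$\Gamma(A)=\sum_{a,b,c}\nabla_aA_{b\bar c}\,\overline{\nabla_bA_{a\bar c}}-\sum_b\Big|\sum_a\nabla_aA_{b\bar a}\Big|^2.$$

\begin{lemma}\label{herm}
Let $A$ be a Lipschitz Hermitian tensor with eigenvalues $A_a$. Then, computing pointwise in an eigenframe,
$$\int\Big(\Gamma(A)+\sum_{a<b}R^c_{a\bar bb\bar a}(A_a-A_b)^2\Big)=0.$$
\end{lemma}
\begin{proof}
By approximation in $W^{1,2}$ we may assume that $A$ is smooth. In the first term of $\Gamma(A)$ integrate by parts, commute $\nabla_{\bar b}$ with $\nabla_a$, and integrate by parts again. No torsion appears, because $T$ has no $(1,1)$ part. We get
$$\int\Gamma(A)=-\int\sum\big(R^c_{a\bar bb\bar d}A_{d\bar c}-R^c_{a\bar bd\bar c}A_{b\bar d}\big)\overline{A_{a\bar c}}.$$
In an eigenframe this is the stated formula.
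\end{proof}

\subsection{Weitzenb\"ock formulas}

\subsubsection{$2$-forms}
Let $\eta$ be harmonic, with eigenvalues $a_1\geq a_2\geq a_3$. Let $P_1,P_2,P_3$ be the projections onto the lines of an eigenframe, and let $H_1,H_2,H_3$ be the holomorphic sectional curvatures of these lines. Put $u=a_1-a_2$, $v=a_2-a_3$ and $w=u+v$. The tensors
$$A_+=(\eta-a_2)(\eta-a_3)=uw\,P_1,\qquad A_-=(\eta-a_1)(\eta-a_2)=vw\,P_3$$
are globally defined and Lipschitz. Let $\Gamma=\Gamma(A_+)+\Gamma(A_-)$. By Lemma~\ref{herm} and~\eqref{hol},
\begin{equation}\label{intNK}
\int\Big(\Gamma+u^2w^2(4-H_1)+v^2w^2(4-H_3)\Big)=0.
\end{equation}

\begin{prop}\label{gradNK}
Almost everywhere, $\Gamma\geq0$. At almost every point where $\Gamma=0$, all the components $s_{abc}$ other than $s_{132}=s_{312}$ vanish, and this one also vanishes if $uv=0$.
\end{prop}
\begin{proof}
The derivative of a Lipschitz function vanishes almost everywhere on its zero set. So $s=0$ at almost every point where $\eta=0$. At almost every point where $v=0<u$, the derivative of $\eta$ is scalar on the double eigenspace, that is,
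\begin{equation}\label{wall}
s_{a23}=s_{a32}=0,\qquad s_{a22}=s_{a33}.
\end{equation}
The analogous statement holds where $u=0<v$.

Now work at a point with $\eta\neq0$, and multiply $\eta$ by a constant so that $w=1$ there. The only non-zero components of $\nabla_aA_+$ are
\begin{gather*}
\nabla_a(A_+)_{1\bar1}=(s_{a11}-s_{a22})+u(s_{a11}-s_{a33}),\\
\nabla_a(A_+)_{1\bar2}=s_{a12},\quad\nabla_a(A_+)_{2\bar1}=s_{a21},\quad\nabla_a(A_+)_{1\bar3}=us_{a13},\quad\nabla_a(A_+)_{3\bar1}=us_{a31}.
\end{gather*}
For $u>0$ this is the usual derivative of a simple eigenprojection. By the previous paragraph it also holds almost everywhere on $\{u=0\}$. Substituting and using~\eqref{codazzi}, we get
\begin{align*}
\Gamma(A_+)={}&|s_{112}|^2+|s_{221}|^2+u^2\big(|s_{113}|^2+|s_{331}|^2\big)+2u|s_{231}|^2\\
&+\re\,(s_{122}+us_{133})\overline{\big((3+2u)s_{122}+(2+3u)s_{133}\big)}\\
&+\re\,s_{211}\overline{\big((3+2u)s_{211}+2vs_{233}\big)}+\re\,us_{311}\overline{\big((2+3u)s_{311}-2vs_{322}\big)}.
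\end{align*}
To obtain $\Gamma(A_-)$, exchange the indices $1,3$ and the numbers $u,v$. Adding, and using $u+v=1$, gives
\begin{align*}
\Gamma={}&|s_{112}|^2+|s_{221}|^2+|s_{223}|^2+|s_{332}|^2+(u^2+v^2)\big(|s_{113}|^2+|s_{331}|^2\big)+2u|s_{231}|^2+2v|s_{123}|^2\\
&+(3+2u)|s_{211}|^2+(3+2v)|s_{233}|^2+2\re s_{211}\overline{s_{233}}+Q_{u,v}(s_{122},s_{133})+Q_{v,u}(s_{322},s_{311}),
\end{align*}
where
$$Q_{u,v}(x,y)=(3+2u)|x|^2+2b\re x\bar y+(5-6uv)|y|^2,\qquad b=1+4u-2uv>0.$$
We have $3+2u-b=2v(1+u)$ and $5-6uv-b=4v^2$. Hence $Q_{u,v}$ is positive definite if $v>0$, and $Q_{1,0}=5|x+y|^2$. This proves that $\Gamma\geq0$, and it settles the equality case when $uv>0$. If $v=0$, then $\Gamma=0$ together with~\eqref{wall} forces $s=0$. The case $u=0$ is the same.
\end{proof}

\begin{thm}\label{mainNK}
Let $M$ be a compact nearly K\"ahler $6$-manifold with $H\leq4$. If $b_2>0$, then the universal cover of $M$ is the homogeneous $\mathbb{CP}^3$ or $\SU(3)/T^2$, and $H$ attains the value $4$.
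\end{thm}
\begin{proof}
Let $\eta\neq0$ be harmonic. By~\eqref{intNK} and Proposition~\ref{gradNK}, $H$ attains the value $4$ and $\Gamma=0$ almost everywhere. To see that $\eta$ is parallel, it remains to show that $s_{132}=0$ on the open set $\{uv>0\}$.

Choose a smooth local eigenframe on this set. All the other components of $s$ vanish identically. So the only possibly non-zero component of $\nabla_aP_3$ is $\nabla_1(P_3)_{3\bar2}=-s_{132}/v$. In particular $\nabla_2P_3=\nabla_3P_3=0$. Since $R^c(Z_2,Z_3)=0$, it follows that
$$\nabla^c_{[Z_2,Z_3]}P_3=0.$$
Consider the $2\bar3$ entry of this equation. The $(1,0)$ part of $[Z_2,Z_3]$ does not contribute to it. The $(0,1)$ part is $-T(Z_2,Z_3)$, a non-zero multiple of $\bar Z_1$, and it contributes a non-zero multiple of $\overline{s_{132}}$. Hence $s_{132}=0$.

Thus $\nabla^c\eta=0$. A non-zero traceless Hermitian $3\times3$ matrix has a simple eigenvalue, so $T^{1,0}M$ contains a parallel complex line bundle. Belgun and Moroianu~\cite{BM} proved that the only complete simply connected strict nearly K\"ahler $6$-manifolds with this property are $\mathbb{CP}^3$ and $\SU(3)/T^2$.
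\end{proof}

\subsubsection{$3$-forms}
For completeness we record the sharp upper bound for $b_3$. It needs only the linear theory.

\begin{prop}
Let $M$ be a compact nearly K\"ahler $6$-manifold with $\sec<\frac94$. Then $M$ is a rational homology sphere.
\end{prop}
\begin{proof}
We have $b_2=0$ by Theorem~\ref{mainNK}. By~\cite[Sections 5.5 and 5.6]{I}, a harmonic $3$-form corresponds to a traceless tensor $h$ as in Lemma~\ref{sym}. So $\int K(h)\leq\int|h|^2$, and~\eqref{Kbound} forces $h=0$.
\end{proof}
The homogeneous $S^3\times S^3$ has $\sec\leq\frac94$ by~\cite[Section 6.2]{I}, so this constant is optimal.

\section{Riemannian $5$-manifolds}\label{five}

\subsection{Preliminaries}
Let $M$ be an oriented Riemannian $5$-manifold and let $\eta$ be a harmonic $2$-form. Put $N=|\eta|^2$ and $S_{ijk}=\nabla_i\eta_{jk}$. The vector field
$$X=\tfrac12\star(\eta\wedge\eta)$$
is divergence-free. At each point there is an oriented orthonormal basis $e_0,\dots,e_4$ with
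$$\eta=a\,e_{12}+b\,e_{34},\qquad a,b\geq0,\qquad X=ab\,e_0.$$
Let $k_a$ be the mean sectional curvature of $e_{01},e_{02}$, and let $k_b$ be that of $e_{03},e_{04}$. Let $m$ be that of $e_{13},e_{14},e_{23},e_{24}$, and let $\rho=\langle\cR e_{12},e_{34}\rangle$. The Bochner formula reads $\frac12\dv\nabla N=|\nabla\eta|^2+q(\eta)$, where
\begin{equation}\label{q}
q(\eta)=2a^2(k_a+2m)+2b^2(k_b+2m)-4ab\rho.
\end{equation}
Yano's formula gives $\int\big(\sum\nabla_iX_j\nabla_jX_i+\Ric(X,X)\big)=0$. Multiply the Bochner formula by $N$, integrate, and add twice Yano's formula. We obtain
\begin{equation}\label{int5}
\int\Big(G+\tfrac12|\nabla N|^2+F\Big)=0,
\end{equation}
where
$$G=N|\nabla\eta|^2+2\sum_{i,j}\nabla_iX_j\nabla_jX_i,\qquad F=Nq(\eta)+2\Ric(X,X).$$

\subsection{Curvature identities}

\begin{prop}\label{curv5}
Suppose that $\sec\leq3$ and $\Ric\geq4$ at a point. Then $F\geq0$ there. If $F=0$ and $\eta\neq0$, then $a=b$, $\sec(e_{12})=\sec(e_{34})=3$, $m=0$ and $\Ric=4g$.
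\end{prop}
\begin{proof}
Let $N=1$ and $z=ab\in[0,\frac12]$. Put $p=3-\sec(e_{12})$ and $p'=3-\sec(e_{34})$, and let $r=k_a+k_b=\frac12\Ric(e_0,e_0)$. The hypotheses give
$$p,p'\geq0,\qquad2\leq r\leq6,\qquad k_a+2m\geq1+p,\qquad k_b+2m\geq1+p'.$$
Adding the last two inequalities shows that $4m\geq2-r$. Lemma~\ref{offdiag}, applied to $3\operatorname{Id}-\cR$, then gives
$$\rho\leq\tfrac23\big(3-m+\sqrt{pp'}\big)\leq2+\tfrac16(r-2)+\tfrac23\sqrt{pp'}.$$
Substitute these bounds into $F=q(\eta)+4z^2r$ and use $2z\sqrt{pp'}\leq a^2p+b^2p'$. We get
$$F\geq2(1-2z)^2+(r-2)\big(4z^2-\tfrac23z\big)+\tfrac23(a^2p+b^2p').$$
If $z<\frac16$, the first term exceeds $\frac89$ and the second is at least $-\frac19$, so $F>0$. If $z\geq\frac16$, all three terms are non-negative. Equality requires $z=\frac12$, $r=2$, $p=p'=0$ and $k_a+2m=k_b+2m=1$. Then $m=0$ and $\tr\Ric=20$, so $\Ric=4g$.
\end{proof}

\subsection{Weitzenb\"ock formulas}

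\begin{prop}\label{grad5}
We have $G\geq0$. Suppose that $G=0$ at a point where $a=b>0$. Then $S_{0jk}=0$ for all $j,k$, and $S_{ijk}=0$ for $i,j,k\geq1$. Moreover $\nabla X$ is an anti-self-dual $2$-form on $e_0^\perp$.
\end{prop}
\begin{proof}
From $\nabla_iX=\star(\eta\wedge\nabla_i\eta)$ we get
$$\nabla_iX=\big(bS_{i12}+aS_{i34},\ -bS_{i02},\ bS_{i01},\ -aS_{i04},\ aS_{i03}\big).$$
Let $L=(S_{i0j})_{i,j\geq1}$, and let $I$ be the $4\times4$ matrix of $b\,e_{12}+a\,e_{34}$. Then $(\nabla_iX_j)_{i,j\geq1}=LI$, and
$$2\sum\nabla_iX_j\nabla_jX_i=2(\nabla_0X_0)^2+2\tr(LILI)+4\sum_{i\geq1}\nabla_0X_i\nabla_iX_0.$$
The first term is non-negative. We control the others by disjoint groups of terms of $N|\nabla\eta|^2$.

\emph{The term $2\tr(LILI)$.} Write $L=\left(\begin{smallmatrix}L_1&B\\C&L_2\end{smallmatrix}\right)$ in $2\times2$ blocks, and let $j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The equation $d^*\eta=0$ gives $\tr L_1=-\tr L_2$. Call this number $t$. For $k=1,2$ we have $\tr(L_kjL_kj)\geq-\frac12t^2$. Hence
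$$2\tr(LILI)\geq-Nt^2+4ab\tr(BjCj)\geq-N\big(t^2+|B|^2+|C|^2\big)\geq-N|L|^2.$$

\emph{The term $4\nabla_0X_2\nabla_2X_0$.} Put $x=S_{001}$, $y=S_{331}+S_{441}$ and $f=S_{234}$. The equation $d^*\eta=0$ gives $S_{212}=x+y$. So
\begin{align*}
&N\big(S_{001}^2+S_{212}^2+S_{234}^2+S_{331}^2+S_{441}^2\big)+4\nabla_0X_2\nabla_2X_0\\
&\qquad\geq N\big(x^2+(x+y)^2+f^2+\tfrac12y^2\big)+4bx(bx+by+af)\\
&\qquad=2N\big(x+\tfrac12y\big)^2+(ay-bf)^2+(2bx+by+af)^2.
\end{align*}
The terms with $i=1,3,4$ follow by rotating the two planes by right angles and by exchanging them. The four groups of components so obtained are disjoint, and they do not meet the entries of $L$. This proves that $G\geq0$.

Now suppose that $G=0$ and $a=b>0$. The three squares above vanish only if $x=y=f=0$, and then the whole group vanishes. The same holds for the other three groups. The components which we did not use vanish too. So only the entries of $L$ can be non-zero.

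The equation $d\eta=0$ gives $L_{ij}-L_{ji}=S_{0ij}=0$. Also $N|L|^2=2|LI|^2$, so the equality $2\tr(LILI)=-N|L|^2$ says that $LI$ is skew. Thus $L$ is symmetric, traceless and commutes with $I$. This means that $LI$ is anti-self-dual.
\end{proof}

\begin{thm}\label{main5}
Let $M$ be a compact Riemannian $5$-manifold with $\sec\leq\Delta$ and $\Ric\geq\frac43\Delta$ for some positive function $\Delta$. Then the universal cover of $M$ is a rational homology sphere or is homothetic to $T^{1,1}$.
\end{thm}
\begin{proof}
Let $M$ be simply connected and not a rational homology sphere. By Poincar\'e duality there is a harmonic $2$-form $\eta\neq0$. Proposition~\ref{curv5} applies at each point after rescaling. So all three terms in~\eqref{int5} are non-negative, and they vanish identically. Hence $N$ is constant, $a=b$ everywhere, and $\Ric=\frac43\Delta\,g$. By Schur's lemma $\Delta$ is constant. We normalize so that $\Delta=3$ and $a=b=1$.

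By Proposition~\ref{grad5}, $X$ is a unit Killing field. The closed forms $\eta$ and $\Theta=\frac12dX^\flat$ are annihilated by $\iota_X$. So they descend to the local quotients $B^4$ of $M$ by the flow of $X$. By the same proposition, $\eta$ is parallel on $B$ and $\Theta$ is anti-self-dual. Thus $B$ is K\"ahler and $\Theta$ is harmonic.

We have $\sum(\nabla_iX_j)^2=\Ric(X,X)=4$. So we may choose the frame with $\eta=e_{12}+e_{34}$ and $\Theta=e_{12}-e_{34}$. By Proposition~\ref{curv5} and O'Neill's formula, the planes $e_{12}$ and $e_{34}$ have curvature $6$ in $B$, and the mean curvature $m_B$ of the mixed planes is $0$. On a K\"ahler surface $\rho_B=2m_B$, so $\rho_B=0$ as well. The Weitzenb\"ock term of $\Theta$ on $B$ is therefore $8m_B+4\rho_B=0$. Since $\Theta$ is harmonic of constant length, it is parallel.

So $B$ is locally a product of two surfaces of curvature $6$. After reversing the orientation of one of them, $dX^\flat$ is twice the K\"ahler form of the product. This is the local description of $T^{1,1}$. Since $M$ is complete and simply connected, it is isometric to $T^{1,1}$.
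\end{proof}

\begin{cor}\label{pinch}
Let $M$ be a compact Riemannian $5$-manifold with $\frac17\Delta<\sec\leq\Delta$ for some positive function $\Delta$. Then the universal cover of $M$ is a rational homology sphere.
\end{cor}
\begin{proof}
At a point where $\eta\neq0$, scale so that $N=1$ and $\delta\leq\sec\leq1$ with $\delta>\frac17$. Berger's inequality $|\rho|\leq\frac23(1-\delta)$, see~\cite[Section 2.1]{I}, gives
$$F\geq6\delta+8\delta z^2-\tfrac83(1-\delta)z>\tfrac27(1-2z)(3-2z)\geq0,\qquad\text{where }z=ab.$$
By~\eqref{int5} and Proposition~\ref{grad5}, every harmonic $2$-form vanishes.
\end{proof}

\section{Examples}\label{ex}

\subsection{The space $N_{1,1}$}\label{exN}
This simply connected nearly $G_2$ manifold has $b_2=1$. In~\cite[Section 6.1]{I} it is shown that its maximal sectional curvature is $\frac{37}5$ when $\Ric=\frac{54}5g$. In our normalization this is $\frac{37}9$.

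The upper bound can also be read off from the eigenvalues listed there. The operator $\cR^c$ has the eigenvalue $\frac{20}3$ on the invariant form $\eta$, the eigenvalue $4$ three times, and no other non-zero eigenvalue. The form $\eta$ is of type $(0,1,-1)$. So a unit decomposable $\sigma$ has $t=\langle\sigma,\eta\rangle^2/|\eta|^2\leq\frac12$, and
$$\sec(\sigma)-\tfrac19\leq\tfrac{20}3t+4\big(\tfrac23-t\big)\leq4.$$

\subsection{$\mathbb{CP}^3$ and the flag manifold}
These spaces have $b_2=1$ and $b_2=2$. The operator $\cR^c$ takes values in the isotropy algebra, which is $\mathfrak u(2)$ or $\mathfrak t^2$, and it has trace $12$. For $\eta\in\mathfrak{su}(3)$ we have
\begin{equation}\label{qNK}
-\tr(D^2\cR^c)=9|\eta|^2-2\langle\cW\eta,\eta\rangle.
\end{equation}
The left hand side vanishes on invariant forms, so $\cR^c=6$ on them. Hence the non-zero eigenvalues of $\cR^c$ are $6,2,2,2$ and $6,6$ respectively, and $\cW\leq\frac92$. Since $|\pi_8\sigma|^2\leq\frac23$ for unit decomposable $\sigma$, both spaces satisfy $\sec\leq4$.

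\subsection{The space $T^{1,1}$}
This is the simply connected Sasaki--Einstein circle bundle over a product of two spheres of curvature $6$. It has $\Ric=4g$ and $b_2=1$. In the notation of the proof of Theorem~\ref{main5}, O'Neill's formulas show that $\cW$ has the eigenvalues $4,-2,-2$ on the self-dual forms of $X^\perp$, and that it vanishes on their orthogonal complement. Hence $0\leq\sec\leq3$. The eigenvalue $4$ belongs to $\eta$, so $q(\eta)=-2|\eta|^2$ and $\eta$ is not parallel.

The symmetric space $\SU(3)/\operatorname{SO}(3)$ with $\Ric=4g$ has $\sec\leq\frac83$ and $H_2(\,\cdot\,;\mathbb Z)=\mathbb Z_2$. So rational homology cannot be replaced by integral homology in Theorem~\ref{main5}.

\subsection{Failure of the linear Weitzenb\"ock formula}\label{linear}
The previous example shows that the usual Weitzenb\"ock term can be negative under the hypotheses of Theorem~\ref{main5}. The same happens, at the level of algebraic curvature tensors, in the other two cases.

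Let $\cW$ have the eigenvalues $2t,-t,-t$, with $t>0$, on the anti-self-dual forms of a coassociative or complex $4$-plane, and let it vanish on their orthogonal complement. This is a Weyl tensor with values in $\mathfrak g_2$ or $\mathfrak{su}(3)$, and $\operatorname{Id}+\cW$ has $\sec\leq1+t$.

In the nearly $G_2$ case the curvature term of the linear formula is
$$-\tr(D^2\cR^c)=\tfrac{32}3|\eta|^2-2\langle\cW\eta,\eta\rangle.$$
It is indefinite as soon as $1+t>\frac{11}3$. In the nearly K\"ahler case, \eqref{qNK} is indefinite as soon as $1+t>\frac{13}4$. Both values lie strictly below the optimal bounds $\frac{37}9$ and $4$.

\begin{thebibliography}{99}
\bibitem{AS} B. Alexandrov and U. Semmelmann, Deformations of nearly parallel $G_2$-structures, \emph{Asian J. Math.} 16 (2012).
\bibitem{BM} F. Belgun and A. Moroianu, Nearly K\"ahler $6$-manifolds with reduced holonomy, \emph{Ann. Global Anal. Geom.} 19 (2001).
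\bibitem{B1} M. Berger, Sur quelques vari\'et\'es riemanniennes suffisamment pinc\'ees, \emph{Bull. Soc. Math. France} 88 (1960).
\bibitem{B2} M. Berger, Sur les vari\'et\'es $4/23$-pinc\'ees de dimension $5$, \emph{C. R. Acad. Sci. Paris} 257 (1963).
\bibitem{BH} G. Bor and L. Hern\'andez Lamoneda, Bochner formulae for orthogonal $G$-structures on compact manifolds, \emph{Differential Geom. Appl.} 15 (2001).
\bibitem{CI} R. Cleyton and S. Ivanov, Conformal equivalence between certain geometries in dimension $6$ and $7$, arXiv:math/0607487.
\bibitem{Ge} J. Ge, Sharp Weitzenb\"ock and PIC2 estimates from sectional-scalar curvature pinching, arXiv:2607.18216.
\bibitem{HMS} K. Heil, A. Moroianu and U. Semmelmann, Killing and conformal Killing tensors, \emph{J. Geom. Phys.} 106 (2016).
\bibitem{I} A. Iliashenko, Betti numbers of nearly $G_2$ and nearly K\"ahler $6$-manifolds with Weyl curvature bounds, arXiv:2303.18208.
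\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry, Vol. I}, Interscience, 1963.
\bibitem{LMP1} X. Li, E. Matinpour and P. Petersen, Yau's pinching problem and vanishing of Betti numbers, arXiv:2611.27950.
\bibitem{LMP2} X. Li, E. Matinpour and P. Petersen, Upper intermediate Ricci curvature and vanishing of Betti numbers, arXiv:2612.06093.
\bibitem{MSW} A. Moroianu, U. Semmelmann and G. Weingart, Quaternion-K\"ahler manifolds with non-negative quaternionic sectional curvature, arXiv:2412.00385.
\bibitem{SWW} U. Semmelmann, C. Wang and M. Y.-K. Wang, Linear instability of Sasaki Einstein and nearly parallel $G_2$ manifolds, arXiv:2011.11965.
\bibitem{W} P. Walczak, An integral formula for a Riemannian manifold with two complementary orthogonal distributions, \emph{Colloq. Math.} 58 (1990).
\bibitem{Y} K. Yano, \emph{Integral Formulas in Riemannian Geometry}, Marcel Dekker, 1970.
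\end{thebibliography}

\end{document}
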